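\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\En}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global Regularity in\\ Causal Relativistic Viscous Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For general equations of state, viscosities and conductivities, we construct a Lorentz covariant
constitutive law, of finite order in the gradients of the usual fluid variables, whose conservation
laws are causal and have a global smooth solution for all smooth initial data on $\R^3$.
No smallness, symmetry or decay of the data is required. The law reproduces exactly those flows of a
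first-order relativistic Navier--Stokes--Fourier theory whose states and derivatives obey
arbitrarily prescribed bounds, and all its homogeneous states are asymptotically stable.
Finite-time breakdown, which is known for the Israel--Stewart equations and observed numerically in
first-order theories, is therefore not forced by causality and covariance.
\end{abstract}

\section{Introduction}

The theories of Israel and Stewart \cite{IS}, of Freist\"uhler and Temple \cite{FT14,FT18}, and of
Bemfica, Disconzi, Noronha and Kovtun \cite{BDN18,K,BDN22} reconcile viscosity with causality by
making the equations of motion hyperbolic. The global existence theorems known to us for causal
viscous fluids, such as \cite{KNOR,S19,S24,CR}, concern data close to equilibrium. For large data,
smooth solutions of the Israel--Stewart equations can break down in finite time \cite{DHR}. For
first-order theories the same is suspected \cite{D} and has been observed numerically \cite{KP}.

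For non-relativistic incompressible fluids, Ladyzhenskaya \cite{La} and Lions \cite{Li} obtained
global well-posedness for all data by adding stresses that are negligible in slowly varying flows.
Their arguments rest on parabolicity. It appears to have been open whether \emph{any} causal and
Lorentz covariant description of a viscous fluid by finitely many fields is globally regular in three
space dimensions. We show here that such descriptions exist.

We work in Minkowski space, $g=\operatorname{diag}(-1,1,1,1)$, and consider the conservation laws
\begin{equation}\label{cl}
\partial_\beta T^{a\beta}=0
\end{equation}
of energy-momentum and of $r\ge0$ charges. The label $a$ is either a spacetime index $\alpha$ or a
charge index $I$. The thermodynamic state
$$
s=(s_0,s_1,\dots,s_r)=\theta^{-1}(-1,\mu_1,\dots,\mu_r),
$$
with temperature $\theta>0$ and chemical potentials $\mu_I$, ranges in an open set $\Sigma$ that is
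diffeomorphic to $\R^{1+r}$. The 4-velocity is $u=(\gamma,\bu)$, $\gamma=\sqrt{1+|\bu|^2}$, and the
unknown is $\psi=(s,\bu)\in\Sigma\times\R^3$. A smooth pressure $p(s)$ determines
$$
(e,n_1,\dots,n_r)=\nabla_s(p/\theta),\qquad w=e+p,\qquad M=\nabla_s^2(p/\theta),
$$
and the ideal fluxes
$$
T_0^{\alpha\beta}=wu^\alpha u^\beta+pg^{\alpha\beta},\qquad T_0^{I\beta}=n_Iu^\beta .
$$
With $\nu=(w,n_1,\dots,n_r)$ and $\ell=M^{-1}\nu$, we assume positive enthalpy, thermodynamic
stability and a subluminal speed of sound,
\begin{equation}\label{thermo}
w>0,\qquad M>0,\qquad c_s^2=\theta\,\nu\cdot\ell/w<1 .
\end{equation}
Note that $dp=\theta\nu\cdot ds=\theta\ell\cdot d(e,n)$.

By a \emph{constitutive law of order $k$} we mean an expression for $T^{a\beta}$, with
$T^{\alpha\beta}$ symmetric, as a smooth function of $\psi$ and its derivatives up to order $k$.
It must be defined for all states and all values of the derivatives, and be covariant under
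orthochronous Lorentz transformations. As usual \cite{K}, a law $T_1=T_0+\Delta T$, with $\Delta T$
linear in $\partial\psi$, has the \emph{transport coefficients} $\eta,\zeta,\sigma$ if in the local
rest frame, after eliminating time derivatives by the Euler equations,
\begin{equation}\label{NSF}
\begin{aligned}
\Delta T^{ij}-\tfrac13\delta^{ij}\Delta T^{ll}
 &=-\eta\big(\partial_iu^j+\partial_ju^i-\tfrac23\delta^{ij}\dv\bu\big),\\
\tfrac13\Delta T^{ll}-\theta\big(\ell_0\Delta T^{00}+\ell_I\Delta T^{I0}\big)&=-\zeta\dv\bu,\\
\Delta T^{Ij}-(n_I/w)\Delta T^{0j}&=-\sigma_{IJ}\partial_js_J .
\end{aligned}
\end{equation}
The left-hand sides are invariant under first-order redefinitions of $\psi$, and the right-hand sides
are the Navier--Stokes--Fourier expressions of Landau and Lifshitz.

Our law will have order seven, so that the initial conditions for \eqref{cl} are
\begin{equation}\label{data}
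\partial_t^j\psi(0,\cdot)=\psi_j,\qquad j=0,\dots,7 .
\end{equation}

\begin{theo}\label{main}
Assume \eqref{thermo}, and let $\eta>0$, $\zeta\ge0$, $\sigma=\sigma^\top>0$ be smooth functions on
$\Sigma$. There is a first-order law $T_1$ with these transport coefficients and, for every compact
$K\subset\Sigma$ and every $R>0$, a constitutive law $T$ of order seven with the following properties.
\begin{enumerate}
\item[(i)] For all smooth $\psi_0:\R^3\to\Sigma\times\R^3$ and $\psi_1,\dots,\psi_7:\R^3\to\R^{4+r}$,
problem \eqref{cl}, \eqref{data} has a unique smooth solution
$\psi:[0,\infty)\times\R^3\to\Sigma\times\R^3$.
\item[(ii)] The value $\psi(t,\bx)$ depends only on the data in the ball $|\bx'-\bx|\le t$.
\item[(iii)] There is a linear differential operator $\mathcal D$, with coefficients depending on $u$
and its derivatives, such that every smooth field $\psi$ satisfies
\begin{equation}\label{cons}
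T=T_1+\mathcal DE,\qquad E^a=\partial_\beta T_1^{a\beta},
\end{equation}
wherever $s\in K$ and the rest-frame derivatives of $\psi$ of orders $1,\dots,6$ are bounded by $R$.
Identity \eqref{cons} also holds in a $C^6$ neighbourhood of each constant state. In particular,
every solution of the first-order equations $E=0$ that obeys these bounds solves \eqref{cl}, with
$T=T_1$.
\end{enumerate}
\end{theo}

Thus, however large the data, no shock forms, the temperature stays positive and finite, and the
fluid does not reach the speed of light. Near equilibrium, the additional modes that come with the
higher order are exponentially damped.

\begin{theo}\label{stab}
Let $T$ be the law of Theorem \ref{main}, let $\bar\psi$ be any constant state, at rest or moving,
and let $k\ge6$ be an integer. There are $\delta_0,c,C>0$ such that, if
$\psi_0-\bar\psi,\psi_1,\dots,\psi_7$ are Schwartz functions whose $W^{k+9,1}$ norms have sum
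$\delta<\delta_0$, then for all $t\ge0$
$$
\|\psi(t)-\bar\psi\|_{H^{k+1}}+\|\partial_t\psi(t)\|_{H^k}\le C\delta(1+t)^{-3/4},\qquad
\|(T-T_1)(t)\|_{H^k}\le C\delta e^{-ct}.
$$
\end{theo}

The main obstacle to Theorem \ref{main} is the non-compactness of the Lorentz group. A bounded
covariant vector-valued function vanishes, so the nonlinearities cannot simply be truncated. Moreover,
a vector field that solves a wave equation has no reason to remain timelike. We use a scalar pressure
$b\ge0$ that acts only at large gradients. Through the fundamental solution of the third power of
the wave operator, $b$ generates a vector field that increases, in the order given by the light cone,
along all future causal directions. This keeps the velocity timelike, and it shows that a large
contribution of $b$ can only move the state away from the light cone (Sec.\ 4).

Several ingredients have predecessors. The law $T_1$ is of the type introduced in \cite{FT14,FT18}.
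For $r=0$ it belongs to the class (C2) of Freist\"uhler and Sroczinski \cite{FS24}, who prove decay
of solutions of $E=0$ to rest states at the rate $t^{-3/4}$. Armas \cite{A} constructs linearly stable
causal first-order laws for general equations of state with $r\le1$; the splitting into sound and
diffusive modes used below, with the corresponding shift of the bulk viscosity, also occurs there.
Figueras, Held and Kov\'acs \cite{FHK} obtain local well-posedness of gravitational effective theories
by adding terms that vanish on shell and make the principal part a power of the wave operator.
Positivity of the wave kernel is used by Beceanu and Soffer \cite{BS} to construct large solutions of
scalar equations. The proof of Theorem \ref{stab} follows the Fourier method of \cite{Ka,FS21}.

\begin{rem}
Theorem \ref{main} asserts the existence of a globally regular law, and that law is far from unique.
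It does not assert regularity for the first-order equations $E=0$ themselves. For large data we claim
no energy condition, no entropy inequality and no bound that is uniform in time. Gravity is not
included.
\end{rem}

We write $\Box=\partial_t^2-\Delta$, $\partial$ for spacetime derivatives and $\nabla$ for spatial
ones. For a tensor $X$, $|X|$ is the Euclidean norm of its components, and $|X|_u$ is the same norm
in a rest frame of $u$. The latter is Lorentz invariant, and for rank at most $k$,
\begin{equation}\label{norms}
(2\gamma)^{-k}|X|\le|X|_u\le(2\gamma)^k|X| .
\end{equation}

\section{Consistency}

We first choose convenient variables. There is a diffeomorphism $s\mapsto(\rho,Y)$ of $\Sigma$ onto
$(0,\infty)\times\R^r$ with
\begin{equation}\label{growth}
|p|+|\nu|\le C(1+|\log\rho|+|Y|).
\end{equation}
Indeed, start from any global coordinates $\Sigma\to\R^{1+r}$, and obtain $(\log\rho,Y)$ by applying
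to each of them an odd diffeomorphism of $\R$ whose value at $x\ge1$ exceeds the maximum of
$|p|+|\nu|$ on $[-x,x]^{1+r}$. Instead of $\psi$ we use
$$
U=(V,Y),\qquad V=\rho u .
$$
It ranges in the convex set $\mathcal U=\mathcal C\times\R^r$, where $\mathcal C$ is the open future
light cone.

The vectors $q_I=(-n_I/w,\delta_{1I},\dots,\delta_{rI})$ span $\nu^\perp$. Together with $\ell$ they
form a basis of $\R^{1+r}$, and
\begin{equation}\label{basis}
\theta\ell=(c_s^2,0,\dots,0)+\theta\ell_Iq_I .
\end{equation}
We can thus define one-forms $\omega=(\omega_0,\dots,\omega_r)$ on $\Sigma$ by
\begin{equation}\label{omega}
\theta\ell\cdot\omega=\tau\,dp,\qquad
q_I\cdot\omega=\sigma_{IJ}\,ds_J+\frac{\eta n_I}{w^2}\,dp,
\end{equation}
where
$$
\tau=\frac{\zeta+(\frac13+c_s^2)\eta+\theta c_s^{-2}\sigma_{IJ}\ell_I\ell_J}{w(1-c_s^2)}>0 .
$$
Put $\Omega^{\alpha\beta}=\eta\,\partial^\beta u^\alpha+u^\alpha\omega_0(\partial^\beta s)$ and
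$\Omega^{I\beta}=\omega_I(\partial^\beta s)$, and let $T_1=T_0+\Delta T$ with
$$
\Delta T^{\alpha\beta}=-\Omega^{\alpha\beta}-\Omega^{\beta\alpha}
+g^{\alpha\beta}\operatorname{tr}_g\Omega,\qquad
\Delta T^{I\beta}=-\Omega^{I\beta}.
$$

\begin{lemma}\label{first}
The law $T_1$ satisfies \eqref{NSF}. Its divergence has the form
\begin{equation}\label{E}
E=H(U)\Box U+F(U,\partial U),
\end{equation}
with smooth covariant $H$ and $F$, $H$ invertible and $F(U,0)=0$.
\end{lemma}

\begin{proof}
In the local rest frame, with $\Theta=\dv\bu$ and a dot for $\partial_t$,
\begin{gather*}
\Delta T^{00}=\omega_0(\dot s)-\eta\Theta,\qquad
\Delta T^{0j}=\eta\dot u^j-\omega_0(\partial_js),\\
\Delta T^{ij}=-\eta(\partial_iu^j+\partial_ju^i)+\delta^{ij}(\omega_0(\dot s)+\eta\Theta),\\
\Delta T^{I0}=\omega_I(\dot s),\qquad \Delta T^{Ij}=-\omega_I(\partial_js).
\end{gather*}
This gives the first line of \eqref{NSF}. The Euler equations read $\dot s=-\ell\Theta$ and
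$w\dot\bu=-\nabla p$, and imply $\dot p=-wc_s^2\Theta$. The left-hand side of the third line is
therefore $-q_I\cdot\omega(\partial_js)+\eta n_Iw^{-2}\partial_jp=-\sigma_{IJ}\partial_js_J$.
By \eqref{basis} and \eqref{omega},
$$
\theta\ell\cdot\omega(\dot s)=-\tau wc_s^2\Theta,\qquad
\omega_0(\dot s)=\big(-\tau w+\theta c_s^{-2}\sigma_{IJ}\ell_I\ell_J+\eta\theta\ell_In_I/w\big)\Theta .
$$
As $\theta(\ell_0+\ell_In_I/w)=c_s^2$, the left-hand side of the second line is
$$
\big(\tfrac13+\theta\ell_0\big)\eta\Theta+\omega_0(\dot s)-\theta\ell\cdot\omega(\dot s)=-\zeta\Theta .
$$

Next, $\Omega^{a\beta}=(H\partial^\beta U)^a$, where $H$ maps a variation $U'$ to
$(\eta u'+\omega_0(s')u,\ \omega_I(s'))$. If $HU'=0$, then $u'=0$ and $\omega(s')=0$, since $u'$ is
orthogonal to $u$. By \eqref{omega}, $p'=0$ and $s'_J=0$, whence $s'=0$ because $w>0$. So $H$ is
invertible. In $\partial_\beta\Delta T^{\alpha\beta}$ the second derivatives that come from
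$\Omega^{\beta\alpha}$ and from the trace cancel, which proves \eqref{E}.
\end{proof}

For a field $W=(W^\alpha,W^I)$ let
\begin{align*}
S^{\alpha\beta}[W]&=-\partial^\alpha W^\beta-\partial^\beta W^\alpha+g^{\alpha\beta}\,\partial\cdot W,
&S^{I\beta}[W]&=-\partial^\beta W^I,\\
A^{\alpha\beta}[W]&=u^\alpha W^\beta+u^\beta W^\alpha
 +\tfrac13(u\cdot W)(2u^\alpha u^\beta-g^{\alpha\beta}),
&A^{I\beta}[W]&=W^Iu^\beta ,
\end{align*}
where the dots denote Minkowski contractions. Then $\partial_\beta S^{a\beta}[W]=\Box W^a$. We set
$$
(LW)^a=\Box W^a+\partial_\beta A^{a\beta}[W],\qquad
W_*=(3+3L+L^2)E,\qquad \mathcal DE=(S+A)[W_*],
$$
so that
\begin{equation}\label{cube}
\partial_\beta(T_1+\mathcal DE)^{a\beta}=\big((1+L)^3E\big)^a .
\end{equation}
Let $Z$ denote the list of all derivatives $\partial^k\Box^jU$ with $1\le k+j\le3$ and $j\le2$.

\begin{lemma}\label{struct}
$W_*=H(U)\Box^3U+G(U,Z)$, where $G$ is smooth and covariant and $G(U,0)=0$.
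\end{lemma}

\begin{proof}
Let $\mathcal F_l$ be the class of smooth functions of the $\partial^k\Box^jU$ with $k+j\le l$ and
$j<l$. By the chain rule, $\partial$ and $\Box$, and hence $L$, map $\mathcal F_l$ into
$\mathcal F_{l+1}$, and $L(H\Box^lU)-H\Box^{l+1}U\in\mathcal F_{l+1}$ for $l\ge1$. Since
$E-H\Box U\in\mathcal F_1$, we get $W_*-H\Box^3U\in\mathcal F_3$. All operations are covariant, and
$W_*=0$ for constant $U$.
\end{proof}

We now modify $T_1+\mathcal DE$ at large gradients. Let $h(\rho)=\min\{\rho^3,\rho^{-2}\}$. Choose a
smooth function $\kappa:\Sigma\to(0,\infty)$ and a constant $C$ such that
\begin{equation}\label{kappa}
\kappa\log\Big(2+\frac{|H^{-1}|_u}{\kappa}\Big)+|H^{-1}G|_u+|\Delta T+A[W]|_u\le Ch(\rho)
\quad\text{if }\ |Z|_u,\,|H^{-1}W|_u\le2\kappa .
\end{equation}
By covariance it suffices to arrange this for $\bu=0$. There the supremum of the left-hand side tends
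to $0$ with $\kappa$, locally uniformly in $s$, so a partition of unity provides $\kappa$. At the
expense of $C$ we may enlarge $\kappa$ on a compact set. We can therefore also require that
\begin{equation}\label{inactive}
|Z|_u<\kappa,\qquad|H^{-1}W_*|_u<\kappa
\end{equation}
hold under the bounds in terms of $K$ and $R$ stated in Theorem \ref{main}(iii).

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
$\phi$ be an odd diffeomorphism of $\R$ with $\phi(x)=x$ for $|x|\le1$ and $\phi(x)=\log x$ for large
$x$. Put
$$
\chi_1=\chi(|Z|_u/\kappa),\qquad\chi_2=\chi(|H^{-1}W|_u/\kappa),\qquad
\Phi(U,W)=\kappa\,\phi\Big(\frac{|H^{-1}W|_u}{\kappa}\Big)\frac{H^{-1}W}{|H^{-1}W|_u},
$$
$$
b=\big(1-\chi(|\partial U|_u/\kappa)\big)\rho^{-9},\qquad b^\sharp=(\partial^\alpha b,0)\in\R^{4+r}.
$$
Each $\Phi(U,\cdot)$, with $\Phi(U,0)=0$, is a diffeomorphism of $\R^{4+r}$ that depends smoothly on
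$U$. The vector $b^\sharp$ is a smooth function of $(U,Z)$.

\begin{defi}
Given a field $U$, let $W$ be the unique solution of the algebraic equation
\begin{equation}\label{defW}
\Phi(U,W)=\Box^3U+\chi_1H^{-1}G+b^\sharp ,
\end{equation}
and let
\begin{equation}\label{defT}
T=N+S[W],\qquad N=T_0+\chi_1\chi_2\,(\Delta T+A[W]).
\end{equation}
\end{defi}

This is a constitutive law of order seven. On the open set where \eqref{inactive} holds we have
$\chi_1=1$ and $b=0$. There the right-hand side of \eqref{defW} is $H^{-1}W_*=\Phi(U,W_*)$, so that
$W=W_*$, $\chi_2=1$ and $T=T_1+\mathcal DE$. Since \eqref{inactive} also holds near each constant
state, Theorem \ref{main}(iii) is proved.

\section{Causality}

With $f=\Phi(U,W)-\chi_1H^{-1}G$, equation \eqref{cl} is equivalent to
\begin{equation}\label{sys}
\Box^3U=f-b^\sharp,\qquad\Box W=-\partial_\beta N^\beta ,
\end{equation}
where $N^\beta=(N^{a\beta})_a$. Here $f$, $b^\sharp$ and $N$ are smooth functions of $(U,Z,W)$.
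By \eqref{norms}, \eqref{growth} and \eqref{kappa},
\begin{equation}\label{fN}
|f|\le C\gamma h(\rho)\log(2+|W|_u),\qquad |N|\le C\gamma^2(1+|\log\rho|+|Y|).
\end{equation}

\begin{lemma}\label{cone}
Two smooth solutions of \eqref{cl} whose data agree on the base of a backward light cone agree in
that cone.
\end{lemma}

\begin{proof}
Apply $\Box$ to a component $\partial^k\Box^jU$ of $(U,Z)$. If $j\le1$, the result is a component of
$Z$ or of $\partial Z$. If $j=2$, it is $\partial^k(f-b^\sharp)$ with $k\le1$. Hence
$\mathbf U=(U,Z,W)$ solves a system $\Box\mathbf U=\mathbf F(\mathbf U,\partial\mathbf U)$ with smooth
$\mathbf F$, and its Cauchy data are determined locally by \eqref{data}. On a compact cone, the
difference $\mathbf U'$ of two solutions satisfies
$|\Box\mathbf U'|\le C(|\mathbf U'|+|\partial\mathbf U'|)$. The local energy inequality gives
$\mathbf U'=0$.
\end{proof}

Until the end of the proof of Lemma \ref{reg} we consider smooth data that agree with those of a
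constant state $\bar U$ outside a compact set. Let $\bar N=T_0(\bar U)$ and $U_j=\Box^j(U-\bar U)$.
We write \eqref{sys} as
\begin{equation}\label{evol}
\begin{gathered}
\Box U_0=U_1,\qquad\Box U_1=U_2,\qquad\Box U_2=f-b^\sharp,\\
\partial_tW=P-(N^0-\bar N^0),\qquad\partial_tP=\Delta W-\partial_iN^i ,
\end{gathered}
\end{equation}
and use the norms
$$
\En_k=\sum_{j=0}^2\big(\|U_j\|_{H^{k+3-j}}+\|\partial_tU_j\|_{H^{k+2-j}}\big)
+\|W\|_{H^k}+\|P\|_{H^{k-1}} .
$$
Substituting $\partial_t^2U_j=\Delta U_j+U_{j+1}$ for $j=0,1$ expresses $Z$ linearly by spatial
derivatives of the $U_j$ and $\partial_tU_j$, with $\|Z\|_{H^k}\le C\En_k$. The linear part of
\eqref{evol} generates a strongly continuous group for each of these norms. With
$\Gamma=(f-b^\sharp,N-\bar N)$ we thus have, on bounded time intervals,
\begin{equation}\label{energy}
\En_k(t)\le C\En_k(t_0)+C\int_{t_0}^t\|\Gamma\|_{H^k}\,dt' .
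\end{equation}

\begin{lemma}\label{local}
There is a smooth solution on a maximal interval $[0,t_*)$. If $t_*<\infty$, then either $U$ leaves
every compact subset of $\mathcal U$ or $\En_2$ is unbounded.
\end{lemma}

\begin{proof}
$\Gamma$ is a smooth function of $(U,Z,W)$ that vanishes at $(\bar U,0,0)$. For $k\ge2$ it therefore
defines a locally Lipschitz map into $H^k$, and Picard iteration solves \eqref{evol}. As long as $U$
stays in a compact set and $\En_2$ is bounded, $(Z,W)$ is bounded in $L^\infty$. Moser's inequality
then gives $\|\Gamma\|_{H^k}\le C_k\En_k$, so that all $\En_k$ remain bounded and the solution
continues. Finally, the data of the $U_j$ correspond one-to-one to $\psi_0,\dots,\psi_5$, and, given
these, the data of $W$ and $P$ correspond one-to-one to $\psi_6,\psi_7$ by \eqref{defW}.
\end{proof}

\section{Confinement}

Suppose that $t_*<\infty$. By Lemma \ref{cone} there is a ball $B\subset\R^3$ outside of which
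$U=\bar U$, and hence $W$, $f$ and $b$ vanish, for all $t<t_*$. In this section and the next,
constants may depend on the law, the data and $t_*$, but not on $t<t_*$.

For $x,y\in\R^4$ write $y\preceq x$ if $x-y\in\overline{\mathcal C}$. Let $\be=(1,0,0,0)$ and
$D(x)=\{z\preceq x:z^0\ge0\}$. The retarded fundamental solution of $\Box^3$ is the Riesz kernel
\cite{R}
$$
\mathcal K(x)=\frac{t^2-|\bx|^2}{64\pi}\,\mathbf 1_{\mathcal C}(x),\qquad\text{with}\qquad
-\partial^\alpha\mathcal K(x)=\frac{x^\alpha}{32\pi}\,\mathbf 1_{\mathcal C}(x).
$$
Extend $f$ and $b$ by zero to $t<0$. Duhamel's formula for the first equation in \eqref{sys} and an
integration by parts give
$$
U=X+(Q,0),\qquad X=U^{\rm lin}+\mathcal K*f,\qquad
Q(x)=\frac1{32\pi}\int_{D(x)}(x-z)\,b(z)\,dz .
$$
Here $U^{\rm lin}$ is a smooth solution of $\Box^3U^{\rm lin}=0$ that depends only on the data. It
includes the boundary term at $t=0$. Since $\mathcal K$ and $\partial\mathcal K$ are bounded for
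$t\le t_*$, we can fix $C_0\ge3$ so that
\begin{equation}\label{Lambda}
|X|+|\partial X|\le\tfrac12\Lambda(t)\quad\text{on }[0,t]\times\R^3,\qquad
\Lambda(t)=C_0\Big(1+\int_0^t\!\!\int_B|f|\,d\bx\,dt'\Big).
\end{equation}

The function
$$
m(x)=\frac1{32\pi}\int_{D(x)}b(z)\,dz\ \ge0
$$
is nondecreasing with respect to $\preceq$. For $y\in D(x)$,
$$
Q(x)-Q(y)=m(y)(x-y)+\frac1{32\pi}\int_{D(x)\setminus D(y)}(x-z)\,b(z)\,dz\ \succeq\ m(y)(x-y).
$$
Moreover $|x-y|\le\sqrt2\,(x^0-y^0)$, and every $v\in\R^4$ satisfies $v\succeq-\sqrt2\,|v|\,\be$.
With $\Lambda=\Lambda(t)$ and $x^0\le t$ we obtain
\begin{equation}\label{mono}
V(x)-V(y)\succeq m(y)(x-y)-\Lambda\,(x^0-y^0)\,\be .
\end{equation}
In particular $\partial_tV\succeq(m-\Lambda)\be$. As $\partial_t\rho=-u\cdot\partial_tV$ and
$Q^0\le t_*m$, it follows that
\begin{equation}\label{key}
\partial_t\rho\ge\gamma\,(m-\Lambda),\qquad\gamma\rho=V^0\le\Lambda+t_*m .
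\end{equation}
So $\rho$ can decrease only at points where $V^0\le(1+t_*)\Lambda$.

\begin{lemma}\label{barrier}
On $[0,t]\times\R^3$, with $\Lambda=\Lambda(t)$,
$$
\rho^{-1}\le C\Lambda^9,\qquad |U|+|\partial U|\le C\Lambda^{81},\qquad\gamma\le C\Lambda^{90}.
$$
\end{lemma}

\begin{proof}
We estimate $\varepsilon=\rho(x)$ from below. If $m(x)>\Lambda$, we move from $x$ in the direction
$-\be$ until $m=\Lambda$. This happens at a positive time, and by \eqref{key} it does not increase
$\rho$. We may thus assume $m(x)\le\Lambda$. Then $V^0\le\Lambda_1:=(1+t_*)\Lambda$ on $D(x)$. We may
also assume $3\varepsilon<\min\rho(0,\cdot)$.

For $y\in D(x)$, \eqref{mono} gives $V(y)\preceq V(x)+\Lambda(x^0-y^0)\be$. Minkowski length is
monotone on $\mathcal C$, so
$$
\rho(y)^2\le\varepsilon^2+3\Lambda_1^2\,(x^0-y^0).
$$
With $d=\varepsilon^2/\Lambda_1^2$ we conclude that $\rho\le2\varepsilon$ on
$D(x)\cap\{y^0\ge x^0-d\}$. In particular $x^0>d$.

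The section of $D(x)$ at time $x^0-d$ is a ball of radius $d$. For a point $y$ of this ball, the
segment parallel to $\be$ from time $0$ to $y$ lies in $D(x)$. It contains an interval $\mathcal I$
on which $2\varepsilon\le\rho\le3\varepsilon$, with $\rho=3\varepsilon$ at the beginning and
$\rho=2\varepsilon$ at the end. On all of $\mathcal I$, by \eqref{key},
$$
-\partial_t\rho\le\gamma\Lambda\le\Lambda_1^2/(2\varepsilon).
$$
Let $\mathcal I'\subset\mathcal I$ be the set where $b=\rho^{-9}$. On
$\mathcal I\setminus\mathcal I'$ we have $|\partial U|_u\le2\kappa\le C\rho^3$ by \eqref{kappa}, and
hence $|\partial_t\rho|\le C\gamma\rho^3\le C\Lambda\varepsilon^2$. Integration over $\mathcal I$
yields
$$
\varepsilon\le\frac{\Lambda_1^2}{2\varepsilon}\,|\mathcal I'|+C_1\Lambda\varepsilon^2 .
$$
If $C_1\Lambda\varepsilon\ge1/2$, the bound for $\rho^{-1}$ holds. Otherwise $|\mathcal I'|\ge d$ for
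every $y$, and Fubini's theorem gives
$$
32\pi\Lambda\ge\int_{D(x)}b\,dz\ge\frac{4\pi}3\,d^4\,(3\varepsilon)^{-9}
=\frac{4\pi}{3^{10}}\,\Lambda_1^{-8}\varepsilon^{-1}.
$$
This proves the first assertion, and with it $b\le C\Lambda^{81}$. Since the symmetric difference of
$D(x)$ and $D(y)$ has volume at most $C|x-y|$, we have $|Q|+|\partial Q|\le C\sup b$. The other
assertions now follow from \eqref{Lambda} and $\gamma=V^0/\rho$.
\end{proof}

These polynomial bounds do not suffice for a Gronwall argument. However, $f$ is only logarithmic in
$W$, and \eqref{key} controls the time integral of the remaining factor $\gamma h(\rho)$ linearly in
$\Lambda$.

\begin{lemma}\label{confined}
$\Lambda$ is bounded on $[0,t_*)$. Consequently $U$ stays in a compact subset of $\mathcal U$, and
$\partial U$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{fN}, Lemma \ref{barrier} and $|Y|\le\Lambda$, we have $|N|\le C\Lambda^{181}$. The energy
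estimate in $L^2\times H^{-1}$ for the second line of \eqref{evol} gives
$\|W(t)\|_{L^2}\le C\Lambda^{181}$, and so $\int_B\gamma|W|_u\,d\bx\le C\Lambda^{361}$. We insert
$$
\log(2+|W|_u)\le\log(2+\Lambda^{361})+\Lambda^{-361}|W|_u
$$
into \eqref{fN}. As $h\le1$, this yields
\begin{equation}\label{ode}
\Lambda'\le C+C_2\log\Lambda\int_B\gamma h(\rho)\,d\bx .
\end{equation}
We claim that everywhere
\begin{equation}\label{trans}
\gamma h(\rho)\le2(1+2t_*)\Lambda+\Lambda^{-1}h(\rho)\,\partial_t\rho .
\end{equation}
Where $m\ge2\Lambda$, \eqref{key} gives $\gamma\le\Lambda^{-1}\partial_t\rho$. Where $m<2\Lambda$, it
gives both $\gamma h\le\gamma\rho\le(1+2t_*)\Lambda$ and
$\Lambda^{-1}h\,\partial_t\rho\ge-\gamma h$. In either case \eqref{trans} follows.

Since $h$ is integrable on $(0,\infty)$, the function
$\mathcal H(t)=\int_B\int_0^{\rho(t,\bx)}h(\rho')\,d\rho'\,d\bx$ is bounded. By \eqref{ode} and
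\eqref{trans},
$$
\Lambda'\le C\Lambda\log\Lambda+C_2\,\frac{\log\Lambda}{\Lambda}\,\mathcal H' .
$$
The factor $\Lambda^{-1}\log\Lambda$ is positive and nonincreasing in $t$, because $\Lambda\ge3$ is
nondecreasing. Integration by parts shows that the time integral of the last term is bounded. Thus
$\Lambda(t)\le C+C\int_0^t\Lambda\log\Lambda\,dt'$, and $\Lambda(t)\le\exp(Ce^{Ct})$. The remaining
statements follow from Lemma \ref{barrier}.
\end{proof}

\section{Regularity}

It remains to exclude the second alternative in Lemma \ref{local}. We use Strichartz' inequality
\cite{St},
\begin{equation}\label{str}
\|e^{\pm it|\nabla|}v\|_{L^4(\R\times\R^3)}\le C\|v\|_{\dot H^{1/2}(\R^3)} .
\end{equation}

\begin{lemma}\label{reg}
$\En_2$ is bounded on $[0,t_*)$.
\end{lemma}

\begin{proof}
By Lemma \ref{confined}, $(U,\partial U)$ ranges in a compact set. For such $U$, the cut-offs make
$\chi_1H^{-1}G$ and $N$ bounded functions of $(U,Z,W)$ with bounded derivatives, and
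$$
|\partial_U^k\partial_W^l\Phi|\le C_{kl}\,(1+|W|)^{-l}\log(2+|W|).
$$
Therefore $\Gamma_0=(f,N-\bar N)$, which is supported in $B$, satisfies
\begin{align*}
|\Gamma_0|&\le C(1+|W|),\qquad|\nabla\Gamma_0|\le C\big(1+|W|+|\nabla(Z,W)|\big),\\
|\nabla^2\Gamma_0|&\le C\big((1+|W|)(1+|\nabla^2U|)+|\nabla(Z,W)|^2+|\nabla^2(Z,W)|\big).
\end{align*}
The term $b^\sharp$ is affine in $\partial^2U$, with coefficients that are smooth in
$(U,\partial U)$. As $Z$ contains $\partial^2U$ and $\partial^3U$, Sobolev's inequality gives
$$
\|b^\sharp\|_{L^2}\le C(1+\En_0),\qquad\|b^\sharp\|_{H^1}\le C(1+\En_0)^2,\qquad
\|b^\sharp\|_{H^2}\le C(1+\En_1)^3 .
$$
Now \eqref{energy} and Gronwall's lemma show first that $\En_0$ is bounded, and then that $\En_1$ and
$\|\Gamma\|_{H^1}$ are bounded. Since $H^1\subset L^4$, it follows that
\begin{equation}\label{H2}
\|\Gamma\|_{H^2}\le C\big(1+\En_2+\|\nabla(Z,W)\|_{L^4}^2\big).
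\end{equation}

For $\mathcal I=[t_0,t_1]\subset[0,t_*)$ let
$\mathcal X=\sup_{\mathcal I}\En_2+\int_{\mathcal I}\|\Gamma\|_{H^2}\,dt$. We apply \eqref{str} to
Duhamel's formula for each of the four wave equations in \eqref{evol} and obtain
$$
\|\nabla(Z,W)\|_{L^4(\mathcal I\times\R^3)}
\le C\sup_{\mathcal I}\En_{3/2}+C\int_{\mathcal I}\|\Gamma\|_{H^{3/2}}\,dt\le C\mathcal X^{1/2}.
$$
The last step is interpolation between the levels $1$ and $2$, the former being bounded. With
\eqref{energy}, \eqref{H2} and the Cauchy--Schwarz inequality in time,
$$
\mathcal X\le C\En_2(t_0)+C|\mathcal I|(1+\mathcal X)+C|\mathcal I|^{1/2}\mathcal X ,
$$
where $C$ does not depend on $t_0$ or $t_1$. Fix $t_0$ so close to $t_*$ that the terms containing
$\mathcal X$ can be absorbed, and let $t_1\to t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{local}, \ref{confined} and \ref{reg} show that $t_*=\infty$ for data that are those of a
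constant state outside a compact set. Since $\mathcal U$ is convex, arbitrary smooth data can be
brought into this form by a cut-off that leaves them unchanged on $|\bx|\le l$. By Lemma \ref{cone},
the solutions for $l$ and $l'>l$ agree on $|\bx|+t<l$. As $l\to\infty$ they define a global smooth
solution. Uniqueness and (ii) follow from Lemma \ref{cone}, and (iii) was shown in Sec.\ 2.
\end{proof}

\section{Dissipativity}

We turn to Theorem \ref{stab}. Let $\xi=|\bxi|$ for $\bxi\in\R^3\setminus\{0\}$.

\begin{lemma}\label{resolvent}
Let $\mathsf B>0$ and $\mathsf A^\beta$ be real symmetric matrices such that
$\mathsf A^\beta\varphi_\beta>0$ for all $\varphi\ne0$ with
$\varphi_0\ge|(\varphi_1,\varphi_2,\varphi_3)|$. Let $\epsilon\in\{0,1\}$ and
$$
\mathcal P=(\lambda^2+\xi^2+\epsilon)\mathsf B+\lambda\mathsf A^0+i\xi_j\mathsf A^j,\qquad
\varrho=\frac{\xi^2+\epsilon}{1+\xi^2}.
$$
There are $c,C>0$ such that for $\operatorname{Re}\lambda>-c\varrho$ the matrix $\mathcal P$ is
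invertible and
\begin{align}
(1+\xi+|\lambda|)\,|\mathcal P^{-1}|&\le\frac C{\operatorname{Re}\lambda+c\varrho},\label{res1}\\
|\lambda^2+\xi^2|\,|\mathcal P^{-1}|&\le C.\label{res2}
\end{align}
\end{lemma}

\begin{proof}
For $v^*\mathsf Bv=1$ we have
$$
v^*\mathcal Pv=\mathfrak p(\lambda)=\lambda^2+a_0\lambda+ia_1\xi+\xi^2+\epsilon,
$$
where $(a_0,a_1)$ lies in a compact subset of $\{|a_1|<a_0\}$. It suffices to prove both estimates,
uniformly, with $1/\mathfrak p$ in place of $\mathcal P^{-1}$. Choose $c_0>0$ and $\vartheta<1$ with
$4c_0\le a_0$ and $|a_1|\le\vartheta(a_0-2c_0)$ on that compact set. A root $x+iy$ of $\mathfrak p$
satisfies
$$
y(2x+a_0)=-a_1\xi,\qquad-x(x+a_0)=\xi^2+\epsilon-y^2 .
$$
If $x\ge-c_0$, then $|y|\le\vartheta\xi$, so $-x$ is positive and comparable to $\xi^2+\epsilon$.
Hence both roots $\lambda_1,\lambda_2$ have real part at most $-2c\varrho$, for some
$c\in(0,c_0/2]$.

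Let $\operatorname{Re}\lambda>-c\varrho$, and let $\lambda_1$ be the root nearer to $\lambda$. Then
$d=|\lambda-\lambda_1|\ge\operatorname{Re}\lambda+2c\varrho\ge c\varrho$. Further,
$$
2|\lambda-\lambda_2|\ge\max\{|2\lambda+a_0|,\,|\lambda_1-\lambda_2|\},
$$
with $\operatorname{Re}(2\lambda+a_0)\ge a_0/2$ and $|\lambda_1-\lambda_2|^2\ge4\xi^2-a_0^2$. Thus
$d\,(1+\xi+|\lambda|)\le C|\mathfrak p(\lambda)|$, which gives \eqref{res1}.

Since $|\lambda^2+\xi^2|\le|\lambda_1^2+\xi^2|+d\,|\lambda+\lambda_1|$ and $|\lambda_1|\le C(1+\xi)$,
estimate \eqref{res2} follows once $|\lambda_1^2+\xi^2|\le Cd(1+\xi)$. If
$\operatorname{Re}\lambda_1<-c_0$, this holds because $d\ge c_0/2$ and
$\lambda_1^2+\xi^2=-a_0\lambda_1-ia_1\xi-\epsilon$. Otherwise the above description of the roots shows
that $\xi$ is bounded and $|\lambda_1^2+\xi^2|\le C(\xi^2+\epsilon)\le Cd$.
\end{proof}

The hypothesis on the $\mathsf A^\beta$ is invariant under orthochronous Lorentz transformations of
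the independent variables. It can therefore be checked in the rest frame of $\bar\psi$. We write
$\|v\|_*=\|v\|_{H^k}+\|\hat v\|_{L^\infty}$, and $\bar L$ for $L$ with $u=\bar u$.

\begin{lemma}\label{decay}
Solutions of the linearization of $E=0$ at $\bar\psi$, and of $(1+\bar L)W=0$, satisfy
\begin{align*}
\|(U',\partial U')(t)\|_{H^k}&\le C(1+t)^{-3/4}\|(U',\partial U')(0)\|_*,\\
\|(W,\partial W)(t)\|_*&\le Ce^{-ct}\|(W,\partial W)(0)\|_* .
\end{align*}
\end{lemma}

\begin{proof}
In the rest frame, the linearization of $E=0$ reads
$$
M\dot s'+\nu\dv\bu'+\omega(\Box s')=0,\qquad w\dot\bu'+\nabla p'+\eta\Box\bu'=0,
$$
with $p'=\theta\nu\cdot s'$. Write $s'=p'\ell/(wc_s^2)+v_Iq_I$, and multiply the first equation by
$\theta\ell$ and by $q_I$. Using \eqref{omega} and $q_I\cdot M\ell=0$, we get
\begin{gather}
\frac{\tau\Box p'+\dot p'}{wc_s^2}+\dv\bu'=0,\qquad\eta\Box\bu'+w\dot\bu'+\nabla p'=0,\label{sound}\\
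\sigma_{IJ}\Box v_J+(q_I\cdot Mq_J)\,\dot v_J=C_I\,\Box p',\label{diff}
\end{gather}
with constants $C_I$. As $c_s<1$, Lemma \ref{resolvent} with $\epsilon=0$ applies to \eqref{sound}.
It also applies to the left-hand side of \eqref{diff}. The whole system is triangular, and by
\eqref{res2} its inverse symbol again satisfies \eqref{res1}.

In the rest frame,
$$
(\bar L-\Box)W=\big(\dot W^0+\partial_jW^j,\ \dot W^j+\tfrac13\partial_jW^0,\ \dot W^I\big).
$$
After multiplication of the first component by $1/3$, Lemma \ref{resolvent} with $\epsilon=1$ applies
to $1+\bar L$.

Return to the given frame and normalize either symbol to
$\mathcal P=\lambda^2+\lambda\mathcal P_1+\mathcal P_0$, where $|\mathcal P_1|\le C$ and
$|\mathcal P_0|\le C(1+\xi)^2$. Let $\mathcal M(\bxi)$ be the matrix of the associated first-order
system, with the norm $(1+\xi)|v_0|+|v_1|$ on pairs $(v_0,v_1)$. The solution of
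$(\lambda-\mathcal M)(v_0,v_1)=(g_0,g_1)$ is
$$
v_0=\mathcal P^{-1}\big(g_1+(\lambda+\mathcal P_1)g_0\big),\qquad
v_1=\mathcal P^{-1}(\lambda g_1-\mathcal P_0g_0).
$$
So \eqref{res1} gives $|(\lambda-\mathcal M)^{-1}|\le C/(\operatorname{Re}\lambda+c\varrho)$.
Kreiss' matrix theorem \cite{Kr} states that a resolvent bound $C/\operatorname{Re}\lambda$ in the
right half-plane bounds the matrix exponential for $t\ge0$ in terms of $C$ and the dimension.
Applied to $\mathcal M+c\varrho$ it yields $|e^{t\mathcal M}|\le Ce^{-c\varrho t}$. The assertions
follow by Plancherel's theorem, since $\varrho=1$ for $\epsilon=1$ and
$\int_{\xi\le1}e^{-c\xi^2t}\,d\bxi\le C(1+t)^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We first solve $(1+L)^3E=0$ with the data \eqref{data}. This equation is equivalent to the semilinear
wave system
\begin{equation}\label{cascade}
H\Box U+F=E_0,\quad(1+L)E_0=E_1,\quad(1+L)E_1=E_2,\quad(1+L)E_2=0 .
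\end{equation}
As $H$ is invertible, the Cauchy data of \eqref{cascade} correspond one-to-one to \eqref{data}. Let
$\mathbf v=(U-\bar U,\partial U)$ and $\mathbf w=(E_j,\partial E_j)_{j\le2}$. Both involve at most
seven derivatives of $\psi$, and $W^{k+9,1}\subset H^{k+7}$. Hence
$\|\mathbf v(0)\|_*+\|\mathbf w(0)\|_*\le C\delta$.

We have $\|v_1v_2\|_*\le C\|v_1\|_{H^k}\|v_2\|_{H^k}$. The linearized equations for the $E_j$ are
triangular, so their solutions decay exponentially by Lemma \ref{decay}. After decreasing $c$, and as
long as $\|\mathbf v\|_{H^k}$ is small, Duhamel's formula gives
\begin{align*}
\|\mathbf w(t)\|_*&\le C\delta e^{-2ct}
 +C\int_0^te^{-2c(t-t')}\|\mathbf v\|_{H^k}\|\mathbf w\|_*\,dt',\\
\|\mathbf v(t)\|_{H^k}&\le C\delta(1+t)^{-3/4}
 +C\int_0^t(1+t-t')^{-3/4}\big(\|\mathbf v\|_{H^k}^2+\|\mathbf w\|_*\big)\,dt' .
\end{align*}
The first inequality implies $\|\mathbf w(t)\|_*\le C\delta e^{-ct}$. By the second,
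$\mathfrak m(t)=\sup_{t'\le t}(1+t')^{3/4}\|\mathbf v(t')\|_{H^k}$ then satisfies
$\mathfrak m\le C\delta+C\mathfrak m^2$. For small $\delta_0$, a continuity argument shows that the
smooth solution of \eqref{cascade} is global, with $\mathfrak m\le C\delta$.

Now $W_*=E_0+E_1+E_2$. The list $Z$ consists of derivatives of $U$ of order at most five. By
\eqref{cascade}, these are smooth functions, vanishing at zero, of the spatial derivatives of
$(\mathbf v,\mathbf w)$ up to order four. Since $k\ge6$, we get $|Z|+|W_*|\le C\delta$, so that
\eqref{inactive} holds everywhere. By \eqref{cons} and \eqref{cube}, $U$ solves \eqref{cl}, and by
uniqueness it is the solution of Theorem \ref{main}. Finally, $T-T_1=(S+A)[W_*]$ has $H^k$ norm at
most $C\|\mathbf w\|_*$.
\end{proof}

\end{document}
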